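\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ang}[1]{\left\langle#1\right\rangle}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\title{Polynomial overhead and new exact values for the tensor rank of $(n,2,m)$ matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Over every field, multiplying an $n\times 2$ matrix by a $2\times m$ matrix has tensor rank at least $nm+m\,n^{1/(4k)}/\sqrt5$ whenever $m\le n^k$, for any integer $k\ge1$.
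The best previous bound was $nm+2m+n-3$.
Over infinite fields the rank is at most $nm+m\,n^{1/2+\eps}$ once $n$ is large and $m$ exceeds a fixed power of $n$.
We also show that the Hopcroft-Kerr algorithm for $\ang{4,2,4}$ and the AlphaEvolve algorithm for $\ang{4,2,5}$, of ranks $26$ and $32$, are optimal.
\end{abstract}

\section{Introduction}
A rank-$r$ decomposition of the matrix multiplication tensor $\ang{n,2,m}$ over a field $\F$ consists of linear maps $\alpha:\F^{n\times 2}\to\F^r$, $\beta:\F^{2\times m}\to\F^r$ and $W:\F^r\to\F^{n\times m}$ such that
\[AB=W\big(\alpha(A)\,\beta(B)\big)\quad\forall A,B,\]
where vectors in $\F^r$ are multiplied coordinatewise.
The least such $r$ is the rank $R(\ang{n,2,m})$.
Since there are $nm$ outputs, $R(\ang{n,2,m})\ge nm$.
Brockett and Dobkin \cite{brockett} showed that this is asymptotically tight as $n$ and $m$ grow, so the quantity to understand is the \textit{overhead per column}
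\[\kappa(n,m):=\frac{R(\ang{n,2,m})-nm}{m},\qquad m\ge n.\]

The algorithm of Hopcroft and Kerr \cite{hopcroft} has rank $\ceil{\frac{3nm+m}{2}}$ for $m\ge n\ge3$, so its overhead is about $\frac{n+1}{2}$.
All known lower bounds on $\kappa$ are constants.
Bl\"aser \cite{blaser99} proved $R(\ang{n,2,m})\ge nm+n+m-1$.
Recently Yang \cite{yang}, extending Shitov's solution of the case $n=2$ \cite{shitov}, improved this to $(n+2)m+n-3$ for $m\ge n\ge4$; see \cite{yang,tsyganov} for $n=3$.

We prove that the overhead is polynomial in $n$ whenever $m$ is polynomial in $n$.

\begin{theorem}
\label{lower}
Over any field, for all $n,m,j\ge1$,
\[\kappa(n,m)\ge\left(\frac{n}{(j+3)\,m^{1/j}}\right)^{1/j}.\]
In particular, if $m\le n^k$ for an integer $k\ge1$, then $R(\ang{n,2,m})\ge nm+\frac{1}{\sqrt5}\,m\,n^{1/(4k)}$.
\end{theorem}

So a constant overhead is impossible unless $m\ge n^{\Omega(\log n)}$.
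In the other direction, the overhead drops to about the square root of the Hopcroft-Kerr value already at polynomial $m$.

\begin{theorem}
\label{upper}
Let $\F$ be infinite and $\eps>0$. There is $k$ such that for all large $n$ and all $m\ge n^k$,
\[R(\ang{n,2,m})\le nm+m\,n^{1/2+\eps}.\]
\end{theorem}

Yang's bound is one below the best known algorithm for $\ang{4,2,4}$ and for $\ang{4,2,5}$. We close both gaps.

\begin{theorem}
\label{exact}
Over any field, $R(\ang{4,2,4})=26$ and $R(\ang{4,2,5})\ge32$. If the characteristic is not $2$, then $R(\ang{4,2,5})=32$.
\end{theorem}

The upper bounds here are those of Hopcroft-Kerr \cite{hopcroft} and of AlphaEvolve \cite{novikov}, whose coefficients are integers or half-integers.

Work on rectangular exponents, from Coppersmith \cite{coppersmith} to the recent \cite{openai,uznanski,amanov,thin}, bounds the rank of much thicker products by $(nm)^{1+o(1)}$ or $O(nm)$. Bounds of that form do not resolve the overhead.
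The closest use of additive combinatorics that we know of is by Censor-Hillel, Machino and Soto \cite{rook}, who apply sumset inequalities to a restricted class of codes for batch matrix multiplication. Theorem \ref{lower} puts no restriction on the decomposition.

Two questions remain open. The exponents $\frac1{4k}$ and $\frac12$ in Theorems \ref{lower} and \ref{upper} do not meet, and we do not decide whether $R(\ang{3,2,m})=5m$ for all $m\ge3$.

\section{Previous work}
\label{previous}
We first restate the main inequality of \cite{yang}.
Our only change is to let the distinguished column of $A$ move with a parameter $t$, so that derivatives become available.

Until Section \ref{construction}, fix a rank-$r$ decomposition of $\ang{n,2,m}$.
Extending the field and deleting useless products, we assume that $\F$ is algebraically closed and that no coordinate of $\alpha$ is identically $0$.
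Let $\K=\F(t)$ and extend $\alpha,\beta,W$ linearly over $\K$.
Spans and dimensions are over $\K$, and $y'$ is the coordinatewise derivative of $y\in\K^r$.
For subspaces $X,Y\subseteq\K^r$, let $XY$ be the span of all products $xy$, and let $X^0$ be the span of the all-ones vector.
A vector is \textit{invertible} if it has no zero coordinate.

With $e_{i,h}$ denoting matrix units, define
\begin{itemize}
    \item $a_i=\alpha(e_{i,0}+t\,e_{i,1})$ for $0\le i<n$, and $\A=\spn(a_0,\dots,a_{n-1})$;
    \item $b_h=\beta(e_{1,h}-t\,e_{0,h})$ for $0\le h<m$, and $\B=\spn(b_0,\dots,b_{m-1})$;
    \item $H=\ker W\subseteq\K^r$.
\end{itemize}
Then $W(a_ib_h)=0$ and $W(a_i'b_h)=e_{i,h}$.
Hence $\dim\B=m$ and $\dim H=r-nm$.
Since $W$ does not depend on $t$, we obtain
\begin{gather}
\A\B\subseteq H,\qquad y\in H\ \Rightarrow\ y'\in H, \label{inside}\\
y_0,\dots,y_{n-1}\in\B,\quad \sum_i a_i'y_i\in H\ \Rightarrow\ y_0=\dots=y_{n-1}=0. \label{outside}
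\end{gather}
Both properties survive a change of the $a_i$ by a matrix in $\mathrm{GL}_n(\F)$.
After a generic such change every $a_i$ is invertible, which we assume from now on.

Let $J=a_0\B$, and let $F_i:\B\to H/J$ be multiplication by $a_i$. Define
\[L(y_1,\dots,y_{n-1})=\sum_{i\ge1}F_i(y_i),\qquad
S(c)=\Big(\sum_{l\ge1}F_l(c_{i,l})\Big)_{1\le i<n},\]
where $c$ ranges over alternating $(n-1)\times(n-1)$ matrices with entries in $\B$.

\begin{lemma}[Yang \cite{yang}]
\label{yang}
$\rk S-\rk L\le(n-1)\big(r-(n+2)m\big)$.
\end{lemma}
\begin{proof}
By (\ref{inside}) and the product rule, $g(y):=(a_0y)'+J$ is a $\K$-linear map $\B\to H/J$. Consider
\[\Phi(y,c)=\Big(L(y),\ \big(g(y_i)+S(c)_i\big)_{1\le i<n}\Big)\in\im L\oplus(H/J)^{n-1}.\]
If $\Phi(y,c)=0$, there are $w_0,\dots,w_{n-1}\in\B$ with
\[\sum_{i\ge1}a_iy_i=a_0w_0,\qquad (a_0y_i)'+\sum_{l\ge1}a_lc_{i,l}=a_0w_i\quad(1\le i<n).\]
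Multiply the $i$-th equation on the right by $a_i$ and sum. The $c$ terms cancel, leaving
\[a_0\sum_{i\ge1}a_iw_i=\sum_{i\ge1}a_i(a_0y_i)'=(a_0\cdot a_0w_0)'-a_0\sum_{i\ge1}a_i'y_i.\]
Dividing by $a_0$ gives
\[a_0'w_0-\sum_{i\ge1}a_i'y_i=\sum_{i\ge1}a_iw_i-(a_0w_0)'\in H,\]
so $y=0$ by (\ref{outside}).
Thus $\ker\Phi=0\oplus\ker S$ and $\rk\Phi=(n-1)m+\rk S$.
The target of $\Phi$ has dimension $\rk L+(n-1)(r-(n+1)m)$.
\end{proof}

\section{Generic normalization}
We now collect facts about the products $\A^iX$ for $X\subseteq\B$.
The first two lemmas are used for Theorem \ref{exact} and the last two for Theorem \ref{lower}.
For a polynomial $f\in\K[\xi_0,\dots,\xi_{n-1}]$, write $f(a)=f(a_0,\dots,a_{n-1})\in\K^r$, and let
\[N:=\{z\in\K^r:\ \A z\subseteq\B\}.\]

Part (i) of the next lemma is the strong normalization of \cite{yang}.
Differentiating a relation to lower its degree is familiar from the joints problem \cite{guthkatz}.

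\begin{lemma}
\label{free}
(i) If $\ell$ is a nonzero linear form and $0\ne y\in\B$, then $\ell(a)y\ne0$.

(ii) If $f$ is a nonzero linear or quadratic form and $0\ne z\in N$, then $f(a)z\ne0$.
\end{lemma}
\begin{proof}
Let $\dot f$ be obtained from $f$ by differentiating its coefficients.
If $f(a)w=0$ for a vector $w$, then $f(a)$ vanishes on the support of $w$, and so does its derivative. Therefore
\begin{equation}
\label{diff}
\sum_i a_i'\,(\partial_if)(a)\,w=-\dot f(a)\,w.
\end{equation}
For (i), suppose $\ell(a)y=0$. The right side of (\ref{diff}) lies in $\A\B\subseteq H$, so (\ref{outside}) gives $(\partial_i\ell)y=0$ for all $i$, a contradiction.

The linear case of (ii) follows by taking $y=a_0z$.
Now suppose a nonzero quadratic $f$ has $f(a)z=0$. Choose $f$ with the fewest terms and with one coefficient equal to $1$.
The right side of (\ref{diff}) again lies in $\A\B$, and $(\partial_if)(a)z\in\B$.
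So $(\partial_if)(a)z=0$ by (\ref{outside}), and $\partial_if=0$ for all $i$ by the linear case.
This forces characteristic $2$ and $f=\sum_ic_i\xi_i^2$.
Then (\ref{diff}) says $\dot f(a)z=0$, so $\dot f=0$ by minimality.
Hence each $c_i\in\F(t^2)$ is a square in $\K$, and $f=\ell^2$ for a linear form $\ell$.
But then $\ell(a)z=0$, a contradiction.
\end{proof}

The next argument is also taken from \cite{yang}.

\begin{lemma}
\label{grow}
If $X\subseteq\B$ has dimension at least $n-1$, then some $u\in\A$ satisfies $\dim(a_0X+uX)\ge\dim X+n-1$.
\end{lemma}
\begin{proof}
Choose $n-1$ coordinates on which $X$ restricts onto $\K^{n-1}$, and a nonzero linear form $\ell$ such that $u=\ell(a)$ vanishes on them.
On these coordinates $a_0X$ has rank $n-1$ and $uX$ vanishes, while $\dim uX=\dim X$ by Lemma \ref{free}.
\end{proof}

The following is Petridis' proof of Pl\"unnecke's inequality \cite{petridis}, with dimensions in place of cardinalities as in \cite{lecouvey}.

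\begin{lemma}
\label{plunnecke}
Let $\kappa=(r-nm)/m$. There is a nonzero subspace $X\subseteq\B$ with $\dim\A^iX\le\kappa^i\dim X$ for all $i\ge0$.
\end{lemma}
\begin{proof}
Choose a nonzero $X\subseteq\B$ minimizing $\kappa_0:=\dim\A X/\dim X$. Then $\kappa_0\le\kappa$ by (\ref{inside}).
Let $c_1,c_2,\dots$ be invertible vectors, and put $C_l=\spn(c_1,\dots,c_l)$ and $X_l=\{x\in X:\ c_lx\in C_{l-1}X\}$. Then
\[\dim C_lX-\dim C_{l-1}X=\dim X-\dim X_l.\]
Since $c_l\A X_l\subseteq C_{l-1}\A X$ and $\dim\A X_l\ge\kappa_0\dim X_l$,
\[\dim C_l\A X-\dim C_{l-1}\A X\le\dim\A X-\dim\A X_l\le\kappa_0(\dim X-\dim X_l).\]
Summing over $l$ gives $\dim C\A X\le\kappa_0\dim CX$ for every $C$ spanned by invertible vectors.
Take $C=\A^{i-1}$ and induct on $i$.
\end{proof}

Our main tool says that if $\A^j$ is small, then all of $\A$ can be written as ratios of polynomials in a few generic elements, with one common denominator.
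We write $|_T$ for restriction to a set $T$ of coordinates.

\begin{lemma}
\label{denominator}
Let $\Sigma$ be a nonempty set of coordinates and let $j,s\ge1$ satisfy
\[\sum_{i=0}^{j}\binom{s-1}{i}>\dim\A^j|_\Sigma.\]
Then there are $u_1,\dots,u_s\in\A$, with span $\U$, such that for every nonempty $T\subseteq\Sigma$ there is $Q\in\U^{j-1}$ with
\[Q|_T\ne0\qquad\text{and}\qquad(Q\A)|_T\subseteq\U^j|_T.\]
\end{lemma}
\begin{proof}
Take $u_1=a_0$. Given $\U_l=\spn(u_1,\dots,u_l)$, consider for each $T\subseteq\Sigma$ and $1\le i\le j$ the maps
\[\mu_u^{T,l,i}:\ \U_l^{i-1}|_T\to\K^T/\,\U_l^{i}|_T,\qquad P\mapsto uP\qquad(u\in\A).\]
Choose $u_{l+1}$ so that each of these finitely many families attains its maximum rank at $u=u_{l+1}$. A generic element of $\A$ works.

Fix a nonempty $T$ and let $h(l,i)=\dim\U_l^i|_T$, so that $h(1,i)=h(l,0)=1$.
If $\mu_{u_{l+1}}^{T,l,i}$ is injective, then $h(l+1,i)\ge h(l,i)+h(l,i-1)$.
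If this held for all $l<s$ and $i\le j$, Pascal's rule would give $h(s,j)\ge\sum_{i=0}^j\binom{s-1}{i}$, contrary to the hypothesis.
So some $\mu:=\mu_{u_{l+1}}^{T,l,i}$ has a kernel element $Q_0|_T\ne0$, where $Q_0\in\U_l^{i-1}$.

We use the standard observation \cite{flanders} that every member $\nu$ of a linear family sends the kernel of a member $\mu$ of maximum rank into $\im\mu$.
(Otherwise $\mu+\lambda\nu$ has larger rank for generic $\lambda$.)
It gives
\[(Q_0\A)|_T\subseteq\big(\U_l^i+u_{l+1}\U_l^{i-1}\big)|_T\subseteq\U^i|_T.\]
Take $Q=a_0^{j-i}Q_0$.
\end{proof}

\section{New lower bounds}

\subsection{Large $n$}
By (\ref{outside}), the products $a_i'x$ span a space $n$ times as large as the space in which $x$ varies.
We use Lemma \ref{denominator} to express all $n$ derivatives $a_i'$ through only $s$ of them, which bounds this span from above.

\begin{proof}[Proof of Theorem \ref{lower}]
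Let $\kappa=(r-nm)/m\ge1$ and take $X$ from Lemma \ref{plunnecke}.
By (\ref{outside}), the space
\[\Omega:=\sum_ia_i'X\]
has dimension $n\dim X$.
Choose a set $\Sigma$ of $n\dim X$ coordinates with $\Omega|_\Sigma=\K^\Sigma$.
No coordinate of $\Sigma$ vanishes on all of $X$, so some $x\in X$ is nonzero at every coordinate of $\Sigma$. Hence
\[\dim\A^j|_\Sigma=\dim(\A^jx)|_\Sigma\le\kappa^j\dim X\le\kappa^jm.\]
Let $s=\ceil{j\kappa m^{1/j}}+1$. Then $\binom{s-1}{j}\ge\left(\frac{s-1}{j}\right)^j\ge\kappa^jm$, so Lemma \ref{denominator} applies. With its $u_1,\dots,u_s$, define
\[V:=\A^j+\sum_{l=1}^su_l'\A^{j-1}.\]
By the product rule, $P'\in V$ for all $P\in\U^j$, and $Q'\A\subseteq V$ for all $Q\in\U^{j-1}$.

We claim that $(VX)|_\Sigma=\K^\Sigma$.
Otherwise some nonzero $\gamma\in\K^\Sigma$ is orthogonal to $(VX)|_\Sigma$.
Let $T$ be the support of $\gamma$, and take $Q$ for this $T$ from Lemma \ref{denominator}.
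For each $i$ there is $P_i\in\U^j$ with $Qa_i=P_i$ on $T$.
Differentiating gives
\[Qa_i'=P_i'-Q'a_i\quad\text{on }T,\]
and the right side lies in $V$.
So $(Q\Omega)|_T\subseteq(VX)|_T$, which means that the vector $\gamma\,Q|_\Sigma$ is orthogonal to $\Omega|_\Sigma=\K^\Sigma$.
Thus $\gamma\,Q|_\Sigma=0$.
This is impossible, because $Q|_T\ne0$ and $\gamma$ is nonzero at every coordinate of $T$.

The claim and Lemma \ref{plunnecke} give
\[n\dim X=|\Sigma|\le\dim VX\le(\kappa^j+s\kappa^{j-1})\dim X.\]
Since $s\le j\kappa m^{1/j}+2$, we conclude that $n\le(j+3)\,m^{1/j}\kappa^j$.

Finally, if $m\le n^k$, take $j=2k$. Then $m^{1/j}\le\sqrt n$ and $(j+3)^{1/j}\le\sqrt5$.
\end{proof}

\subsection{$n=4$}
For Theorem \ref{exact}, suppose that $n=4$, $m\in\{4,5\}$ and $r\le6m+1$. Then
\begin{equation}
\label{budget}
\dim\A\B\le\dim H\le2m+1.
\end{equation}
Let $d_l$ be the maximum of $\dim\U\B$ over $l$-dimensional subspaces $\U\subseteq\A$.
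After a generic change of basis in $\mathrm{GL}_4(\F)$, any $l$ of the $a_i$ span a subspace that attains $d_l$.
Put $\delta_l=d_{l+1}-d_l$. Then
\[\rk F_i=\delta_1,\qquad\dim(\im F_i+\im F_l)=\delta_1+\delta_2\quad(i\ne l),\qquad\rk L=\delta_1+\delta_2+\delta_3=\dim\A\B-m.\]
Adding $\im F_3$ to $\im F_1+\im F_2$ gains no more than adding it to $\im F_1$, so $\delta_3\le\delta_2$.
Lemma \ref{grow} gives $\delta_1\ge3$.

\begin{lemma}
\label{socle}
If $\delta_1\ge\delta_3+3$, then $\delta_1=\delta_3+3$ and $\dim N\ge m-\delta_1$.
\end{lemma}
\begin{proof}
We have
\[S(c)=\big(F_2c_{1,2}+F_3c_{1,3},\ \ -F_1c_{1,2}+F_3c_{2,3},\ \ -F_1c_{1,3}-F_2c_{2,3}\big).\]
The last component has rank $\delta_1+\delta_2$.
On inputs with $c_{1,3}=c_{2,3}=0$ it vanishes, and $S$ has rank $m-\dim(\ker F_1\cap\ker F_2)$ there.
Lemma \ref{yang} gives $\rk S\le\rk L+3$, so
\[\delta_1=m-\dim\ker F_1\le m-\dim(\ker F_1\cap\ker F_2)\le\delta_3+3.\]
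The hypothesis forces equality throughout. So $\ker F_1\subseteq\ker F_2$, and $\ker F_1\subseteq\ker F_3$ by symmetry.
Hence $y/a_0\in N$ for every $y\in\ker F_1$.
\end{proof}

For $0\ne z\in N$, Lemma \ref{free} gives
\begin{equation}
\label{ten}
\dim\A z=4,\qquad\dim\A^2z=10,\qquad\A^2z\subseteq\A\B.
\end{equation}

\subsubsection{$\delta_3=0$}
Lemma \ref{socle} gives $\dim N\ge m-3$.
For $m=4$, this makes (\ref{ten}) contradict (\ref{budget}).

For $m=5$, take independent $z_1,z_2\in N$.
The $4$-dimensional subspaces $\A z_1$ and $\A z_2$ of $\B$ share at least $3$ dimensions.
So there are independent linear forms $\ell_1,\ell_2$, and linear forms $\tilde\ell_1,\tilde\ell_2$, with $\ell_i(a)z_1=\tilde\ell_i(a)z_2$.
Then $(\ell_1\tilde\ell_2-\ell_2\tilde\ell_1)(a)\,z_1=0$, so $\ell_1\tilde\ell_2=\ell_2\tilde\ell_1$ by Lemma \ref{free}.
Unique factorization gives $\tilde\ell_1=c\,\ell_1$ for some $c\in\K$.
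Thus $\ell_1(a)(z_1-cz_2)=0$, contradicting Lemma \ref{free}.

\subsubsection{$\delta_3\ge1$}
Let $\mathrm{Rel}=\{(y_i)\in\B^4:\ \sum_ia_iy_i=0\}$.
For nonzero $\xi\in\K^4$, let $\U_\xi=\{\sum_ic_ia_i:\ \sum_ic_i\xi_i=0\}$.
The cokernel of the map
\[\mathrm{Rel}\to\B,\qquad(y_i)\mapsto\sum_i\xi_iy_i\]
is isomorphic to $\A\B/\U_\xi\B$, which is nonzero because $\delta_3\ge1$.
So the matrix of this map, whose entries are linear in $\xi$, has a nonzero homogeneous polynomial vector in its left kernel.
That is, there is a nonzero linear map $\lambda$ from $\B$ to the forms of some fixed degree in $\xi_0,\dots,\xi_3$ such that
\[\sum_i\xi_i\lambda(y_i)=0\qquad\forall(y_i)\in\mathrm{Rel}.\]
Therefore $a_iy\mapsto\xi_i\lambda(y)$ defines a linear map $\Lambda$ on $\A\B$.
Let $p=\rk\lambda$ and $X=\ker\lambda$.
Since $\Lambda$ kills $\A X$,
\[\dim\A\B\ge\rk\Lambda+\dim\A X.\]

By Macaulay's theorem \cite{macaulay}, among $p$-dimensional spaces of forms of a given degree, the lexicographic segment generates the fewest forms of the next degree.
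In four variables this gives $\rk\Lambda\ge4,7,9,10,13$ for $p=1,\dots,5$.
Lemmas \ref{free} and \ref{grow} give $\dim\A X\ge4,4,6,7$ for $\dim X=1,\dots,4$.
The resulting lower bounds on $\dim\A\B$ are
\[\begin{array}{c|ccccc}
p&1&2&3&4&5\\\hline
m=4&10&11&13&10&\\
m=5&11&13&13&14&13
\end{array}\]
By (\ref{budget}), the only possibility is $m=5$, $p=1$, $\dim\A X=7$ and $\dim\A\B=11$.

Take $u$ from Lemma \ref{grow} for $X$, and take $b\in\B\setminus X$.
The vectors $a_0b$ and $ub$ have independent images under $\Lambda$, so $\dim(a_0\B+u\B)\ge7+2$ and $\delta_1\ge4$.
Since $\delta_1+\delta_2+\delta_3=6$, we get $(\delta_1,\delta_2,\delta_3)=(4,1,1)$.
Lemma \ref{socle} now gives a nonzero $z\in N$.

Applying $\Lambda$ to $a_i(a_lz)=a_l(a_iz)$ gives $\xi_i\lambda(a_lz)=\xi_l\lambda(a_iz)$ for all $i,l$.
All values of $\lambda$ are multiples of one form, so $\lambda(a_iz)=0$ for all $i$.
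Hence $\A^2z\subseteq\A X$, and (\ref{ten}) gives $10\le7$.
This contradiction shows $r\ge6m+2$ and proves Theorem \ref{exact}.

\section{New upper bounds}
\label{construction}
We now prove Theorem \ref{upper}. Let $\F$ be infinite. It suffices to multiply in a product of polynomial rings.

\begin{lemma}
\label{evaluate}
Let $\Ring$ be a finite product of polynomial rings over $\F$.
Suppose linear maps $\alpha:\F^{n\times2}\to\Ring$, $\beta:\F^{2\times m}\to\Ring$ and $W:\Ring\to\F^{n\times m}$ satisfy $W(\alpha(A)\beta(B))=AB$.
Then $R(\ang{n,2,m})\le\dim Z$, where $Z$ is the span of all products $\alpha(A)\beta(B)$.
\end{lemma}
\begin{proof}
Point evaluations separate the elements of $\Ring$, so some $\dim Z$ of them form a basis of the dual of $Z$.
Each is multiplicative, and $W|_Z$ is a linear function of them.
\end{proof}

The construction has two steps.
First, the Leibniz rule gives a product with inner dimension $p$ whose output comes with a small unwanted term.
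Second, in a tensor power of this product, we encode the inner index of $\ang{n,2,m}$ so that it is unaffected by unwanted terms in almost half of the factors.
The encoding is the quantum code of Calderbank-Shor and Steane \cite{calderbank,steane}, used against erasures.

Assume $\eps<\frac12$. Fix $\theta=\frac12-\frac\eps3$, a prime $p\ne\mathrm{char}\,\F$ with $p^{\eps/3}\ge4$, and an integer $d\ge(4p)^{3/\eps}$.

\subsection{One factor}
Let $\Pol=\F[x_{i,v}:\ 0\le i<d,\ v\in\F_p]$ and $\Ring_0=\Pol^p\times\Pol^d$. For $f\in\Pol$, define
\[\sigma_w(f)=\Big(f e_w,\ \big(-\partial f/\partial x_{i,w}\big)_{0\le i<d}\Big),\qquad\tau_i(f)=(0,\ fe_i).\]
As a vector space, $\Ring_0$ is the direct sum of all $\sigma_w(\Pol)$ and $\tau_i(\Pol)$.
With $[\,\cdot\,]$ equal to $1$ or $0$ according to the condition inside, the Leibniz rule reads
\begin{equation}
\label{leibniz}
x_{i,v}\,\sigma_w(f)=\sigma_w(x_{i,v}f)+[v=w]\,\tau_i(f).
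\end{equation}
Let $m_0=\binom{2dp-1}{dp}$ be the number of monomials of degree $dp$.
The number of monomials of degree $dp+1$ is $\binom{2dp}{dp+1}\le2m_0$.

\subsection{Many factors}
\begin{lemma}
\label{code}
For all large even $M$, there are linear codes $\C_0\subset\C\subseteq\F_p^M$ of dimensions $\frac M2$ and $\frac M2+1$ such that neither $\C$ nor $\C_0^\perp$ has a nonzero word of weight at most $\theta M$.
\end{lemma}
\begin{proof}
This is the Gilbert-Varshamov argument. Choose the pair uniformly at random.
There are at most $2^Mp^{\theta M}$ nonzero words of weight at most $\theta M$, and each lies in $\C\cup\C_0^\perp$ with probability at most $2p^{1-M/2}$.
The failure probability is at most $2p\cdot2^Mp^{-\eps M/3}\le2p\cdot2^{-M}<1$.
\end{proof}

Let $\C_1\ne\C_0$ be a coset of $\C_0$ in $\C$.
Call $I\subseteq\{1,\dots,M\}$ \textit{large} if $|I|\ge(1-\theta)M$.
For large $I$, Lemma \ref{code} gives two properties:
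\begin{enumerate}
    \item[(a)] two words of $\C$ that agree on $I$ are equal;
    \item[(b)] every pattern on the coordinates outside $I$ occurs in exactly $p^{|I|-M/2}$ words of $\C_0$, and in equally many words of $\C_1$.
\end{enumerate}

\begin{lemma}
\label{block}
If $n\le d^M$ and $m\le m_0^M$, then $R(\ang{n,2,m})\le nm+(4p)^Md^{(1-\theta)M}m_0^M$.
\end{lemma}
\begin{proof}
Index the rows by distinct tuples $\mathbf i\in\{0,\dots,d-1\}^M$, and the columns by distinct $M$-tuples $\mathbf f$ of monomials of degree $dp$.
The ring $\Ring=\Ring_0^{\otimes M}$ is a finite product of polynomial rings.
For $s\in\{0,1\}$, define
\[\alpha(e_{\mathbf i,s})=\sum_{v\in\C_s}\bigotimes_{\nu=1}^Mx_{i_\nu,v_\nu},\qquad
\beta(e_{s,\mathbf f})=\sum_{w\in\C_s}\bigotimes_{\nu=1}^M\sigma_{w_\nu}(f_\nu).\]
Expanding each factor by (\ref{leibniz}) gives $\alpha(e_{\mathbf i,s})\,\beta(e_{\tilde s,\mathbf f})=\sum_IG_I$, where
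\[G_I=\sum_{\substack{v\in\C_s,\ w\in\C_{\tilde s}\\v|_I=w|_I}}\ \bigotimes_{\nu\in I}\tau_{i_\nu}(f_\nu)\ \otimes\ \bigotimes_{\nu\notin I}\sigma_{w_\nu}(x_{i_\nu,v_\nu}f_\nu)\]
and the factors are placed in their original positions.

Suppose $I$ is large.
By (a), only terms with $v=w$ occur, so $G_I=0$ unless $s=\tilde s$.
When $s=\tilde s$, each term depends only on the coordinates of $v$ outside $I$, so $G_I$ is independent of $s$ by (b).
Hence the sum over large $I$ equals $[s=\tilde s]\,g_{\mathbf i,\mathbf f}$ for a single element $g_{\mathbf i,\mathbf f}\in\Ring$.

If $I$ is not large, then $G_I$ lies in a subspace depending only on $I$, of dimension at most
\[(dm_0)^{|I|}(2pm_0)^{M-|I|}\le(2p)^Md^{(1-\theta)M}m_0^M.\]
There are at most $2^M$ such $I$, and $nm$ elements $g_{\mathbf i,\mathbf f}$.
So the span of all products has dimension at most the claimed bound.

Finally, the component of $\alpha(e_{\mathbf i,s})\beta(e_{\tilde s,\mathbf f})$ that uses $\tau$ in every factor is
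\[G_{\{1,\dots,M\}}=[s=\tilde s]\,p^{M/2}\bigotimes_\nu\tau_{i_\nu}(f_\nu).\]
Let $W$ read off the coefficients of these independent tensors and divide by $p^{M/2}\ne0$.
Then $W(\alpha(A)\beta(B))=AB$, and Lemma \ref{evaluate} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $M$ be the least even integer with $d^M\ge n$, so that $d^M\le d^2n$.
With $k=\ceil{2\log_dm_0}$, we have $m_0^M\le n^k$ for large $n$.
For $m\ge n^k$, split the columns into at most $2m/m_0^M$ blocks of size at most $m_0^M$, and apply Lemma \ref{block} to each.
Since $4p\le d^{\eps/3}$,
\[R(\ang{n,2,m})\le nm+2m\,(4p)^Md^{(1-\theta)M}\le nm+2m\,(d^2n)^{\frac12+\frac{2\eps}3}.\]
For large $n$ this is at most $nm+m\,n^{1/2+\eps}$.
\end{proof}

\begin{remark}
Apply Theorem \ref{upper} with $\eps=\frac14$ and $k\ge2$ to blocks of $\lfloor n^{1/k}\rfloor$ rows.
This gives $\kappa(n,m)=O(n^{1-c})$ for an absolute constant $c>0$ and all $m\ge n$.
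So over an infinite field, whenever $m\ge n$ is polynomial in $n$, the overhead per column lies between two powers of $n$ with exponents strictly between $0$ and $1$.
\end{remark}

\end{document}
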